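\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mB}{{\mathbb B}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\mO}{{\mathbf{mO}}}
\newcommand{\MO}{{\mathbf{MO}}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\uF}{\underline{\mathbb F}}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\upi}{{\underline \pi}}
\newcommand{\iso}{\cong}
\newcommand{\sm}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\xra}{\xrightarrow}
\newcommand{\td}[1]{\langle #1\rangle}
\renewcommand{\to}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
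\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title{Equivariant ring spectra of characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By work of Mahowald, Hopkins and Steinberger, a commutative ring spectrum in which
a prime $p$ is zero splits off a module over the mod-$p$ Eilenberg-Mac\,Lane spectrum.
The equivariant form of this splitting theorem is known for cyclic $p$-groups and
dihedral $2$-groups, through a description of the Eilenberg-Mac\,Lane spectrum
as a free algebra that is known to fail for all other groups.
We prove the splitting theorem for every finite group.
More generally, we show that an equivariant ring spectrum has such a splitting
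if and only if a single universal transfer class vanishes in it.
One consequence is that equivariant unoriented bordism is detected by
Bredon homology, for every finite group.
The proof uses the symmetric products of spheres as global homotopy types,
which moves the obstructions from the given group to elementary abelian groups.
\end{abstract}

\maketitle

\section*{Introduction}

We fix a prime $p$. The Eilenberg-Mac\,Lane spectrum $H\mF_p$ is the free
$E_2$-ring spectrum with a null-homotopy of $p$; this is due to Mahowald~\cite{mahowald}
for $p=2$ and to Hopkins for odd primes, see~\cite{mrs}.
A consequence, obtained by Steinberger~\cite[Ch.\,III]{bmms} with power operations,
is the following splitting theorem. If $R$ is a commutative ring spectrum with
$p=0$ in $\pi_0(R)$, then the unit of $R$ factors through $H\mF_p$.
So $R$ is a retract of the $H\mF_p$-module $R\sm H\mF_p$,
and the homotopy groups of $R$ are detected in ordinary homology.
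For $R=MO$ this recovers Thom's splitting of unoriented bordism.

Several authors have extended these results to genuine $G$-spectra,
with $H\mF_p$ replaced by the spectrum $H\uF_p$ that represents Bredon cohomology
with constant coefficients. Behrens and Wilson~\cite{behrens-wilson}
exhibited $H\uF_2$ as a Thom spectrum for the group of order two,
and Hahn and Wilson~\cite{hahn-wilson} treated cyclic $p$-groups.
Levy~\cite{levy} proved that $H\uF_p$ is the free $E_V$-algebra with a
null-homotopy of $p$ whenever $V$ is a faithful 2-dimensional representation
of a $p$-group. This gives the splitting theorem for cyclic $p$-groups and
dihedral 2-groups. Levy also showed that no other group has a representation
with this property, so the method cannot go further.
To our knowledge the splitting theorem has remained open for all other $p$-groups,
for example for the quaternion group and for $C_p\times C_p$ with $p$ odd.

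In this paper we prove it for all finite groups.
The coefficients that occur are most easily described for all groups at once,
in the language of global functors~\cite{schwede-sp}.
We write $C$ for the cyclic group of order $p$, and $\mA$ for the Burnside ring
global functor. We define
\[ \tau\ =\ \tr_e^C(1)\ \in\ \mA(C) \text{\qquad and\qquad} \mB\ =\ \mA/\td{\tau}\ , \]
the class of a free orbit and the quotient by the global subfunctor that it generates.
On $p$-groups, $\mB$ is the constant functor $\uF_p$.
As Theorem~\ref{thm-commutative} we prove the following:\medskip

{\bf Theorem.}\
Let $G$ be a finite group and $R$ a commutative orthogonal $G$-ring spectrum
such that $p=0$ in $\pi_0^G(R)$. Then the unit of $R$ factors through
the Eilenberg-Mac\,Lane $G$-spectrum $H\mB$.
Hence $R$, and every $R$-module, is a retract of an $H\mB$-module.
If $G$ is a $p$-group, then $H\mB=H\uF_p$.

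\medskip

Commutativity plays only a small part in the argument.
Theorem~\ref{thm-criterion} says that a $G$-spectrum $R$ with any unital multiplication
is a retract of an $H\mB$-module if and only if the transfer class of the
universal $G$-equivariant $C$-covering vanishes in $R^0_G(B_G C)$.
This criterion applies to the spectrum $\mO$ of geometric equivariant bordism.
We deduce that, for every finite group, the bordism of $G$-manifolds is detected by
Bredon homology, and that mod-2 Bredon homology splits off
equivariant bordism as a homology theory; see Corollary~\ref{cor-bordism}.
For $\mO$ one cannot ask for the classical conclusions in their literal form.
Costenoble~\cite{costenoble} showed that it is not a wedge of Eilenberg-Mac\,Lane
spectra for $G=C_2$, and we show in Example~\ref{eg-no ring map}
that it receives no ring map from $H\uF_2$ for $G=C_2\times C_2$.

The starting point of the proof is Schwede's work~\cite{schwede-sp}
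on the symmetric product filtration
\[ \mS\ =\ Sp^1\ \subseteq\ Sp^2\ \subseteq\ \dots\ \subseteq\ Sp^\infty\ . \]
He views this as a filtration of global homotopy types. The step from $Sp^{n-1}$
to $Sp^n$ is then a single parametrized Thom-Pontryagin collapse map, and on $\upi_0$
it imposes a single relation in the Burnside ring of $\Sigma_n$.
For $n=p$, that relation restricts to $p-\tau$ on the subgroup $C$.
We show that modulo $p$, and in the presence of a multiplication,
this one relation accounts for all later stages of the filtration.
We let $Y$ be the global mapping cone of the collapse map that represents $\tau$.
The main technical result, Theorem~\ref{thm-maps}, provides compatible maps
\[ Sp^n\ \to\ \mS/p\sm Y^{\sm k} \]
for $k$ large compared to $n$.
The obstruction to passing from $n=p^j-1$ to $n=p^j$ lies in the
$(j-1)$-st equivariant homotopy group of the target for the group $C^{j+1}$,
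whatever the group $G$ is that we are interested in.
It is fixed by the Steinberg idempotent. In that degree the geometric
fixed points involve at most $j-1$ characters at a time,
and this is too few for the Steinberg representation to occur.

Besides the global formalism we use two substantial results from the literature:
the Segal conjecture, and the stable splittings of Mitchell and
Priddy~\cite{mitchell-priddy}. The detection argument in Section~\ref{sec-elementary}
is modeled on the proof by Conner and Floyd~\cite{conner-floyd}
and Stong~\cite{stong-z2k} that bordism of $(\mZ/2)^r$-manifolds is
determined by fixed point data. For $p=2$ and the trivial group, a close relative
of the maps in Theorem~\ref{thm-maps} appears in the work of Kashiwabara and
Zare~\cite{kashiwabara-zare} on Madsen-Tillmann spectra.
Sankar~\cite{sankar} has used symmetric products to study $H\uF_p$ for $p$-groups
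from a different angle; we do not rely on these last two papers.

\section{The universal transfer}

In this section we introduce the global spectra that serve as our universal examples.
We use orthogonal spectra and global homotopy theory as in~\cite{schwede-sp}
and~\cite{schwede-global}, and $G$ always denotes a finite group.
An orthogonal spectrum $X$ has an underlying genuine $G$-spectrum $X_G$,
and $X\mapsto X_G$ is an exact monoidal functor from the global
stable homotopy category to the $G$-equivariant one.
We write $\bL(U,W)$ for the space of linear isometric embeddings
and $\Uc_G$ for a complete $G$-universe.

A $G$-equivariant finite covering $q:A'\to A$ has a transfer, a stable $G$-map
$\Sigma^\infty_+A\to\Sigma^\infty_+A'$, see~\cite[Ch.\,IV]{lms}.
Composing with the projection of $A'$ to a point gives a stable $G$-map
\[ t(q)\ :\ \Sigma^\infty_+A\ \to\ \mS\ , \]
the {\em transfer class} of $q$. It is natural for pullback of coverings
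and for restriction along group homomorphisms.
If $A$ is a point, then $t(q)$ is the class of the $G$-set $A'$ in the Burnside ring.

\begin{construction}
We let $\lambda$ be the complex plane, with $C$ acting as the group
of $p$-th roots of unity. The orthogonal space $B$ defined by
\[ B(W)\ =\ \bL(\lambda,W)/C \]
is a global classifying space of $C$.
Collapsing onto disjoint discs around the $p$-th roots of unity gives a $C$-map
$c:S^\lambda\to C_+\sm S^\lambda\to S^\lambda$ that represents $\tau$.
We define a morphism of orthogonal spectra $t:\Sigma^\infty_+B\to\mS$ by
\[ t(W)\ :\ B(W)_+\sm S^W\ \to\ S^W\ ,\quad
\varphi C\sm(\varphi(v)+w)\ \longmapsto\ \varphi(c(v))+w\ , \]
where $v\in\lambda$ and $w$ is orthogonal to the image of $\varphi$.
This is well-defined because $c$ is $C$-equivariant.
We let $Y$ be the mapping cone of $t$, and we call the inclusion $\mS\to Y$ its unit.
The orthogonal spectrum $Y$ is flat, so smashing with it preserves
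global equivalences~\cite[Sec.\,4.3]{schwede-global}.
\end{construction}

\begin{prop}\label{prop-Y}
\begin{enumerate}[\em (i)]
\item The $G$-map $t_G$ underlying $t$ is the transfer class of the universal
$G$-equivariant principal $C$-bundle $E_GC\to B_GC$.
Hence the transfer class of every $G$-equivariant principal $C$-bundle
over a $G$-CW-complex becomes null in $Y_G$.
\item The spectrum $Y$ is globally connective, and $\upi_0(Y)=\mB$.
\item The restriction of $\mB$ to $p$-groups is the constant functor $\uF_p$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The covering $\bL(\lambda,\Uc_G)\to B(\Uc_G)$ is a universal
bundle~\cite[Sec.\,1.1]{schwede-global}.
The map $\varphi\mapsto(\varphi C,\varphi(1))$ embeds the covering
$\bL(\lambda,W)\to B(W)$ into the trivial bundle with fiber $W$.
The map $t(W)$ is the fiberwise collapse onto a tubular neighborhood of this embedding,
followed by the projection to $S^W$. This is the definition of the transfer class.

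(ii) Suspension spectra are connective. By~\cite[Sec.\,2]{schwede-sp}
the global functor $\upi_0(\Sigma^\infty_+B)$ is freely generated by a tautological
class at the group $C$, and $t$ sends this class to $\tau$.

(iii) By the description of the global Burnside category in~\cite[Sec.\,2]{schwede-sp},
the group $\td{\tau}(G)$ is generated by the classes $\tr_H^G(\alpha^*(\tau))$
for $H\leq G$ and $\alpha:H\to C$. Such a class equals $p\cdot\tr_H^G(1)$
if $\alpha$ is trivial, and $\tr_{\ker(\alpha)}^G(1)$ otherwise.
In a $p$-group every proper subgroup is normal of index $p$ in some other subgroup.
So $\td{\tau}(G)$ consists of the virtual $G$-sets of cardinality divisible by $p$.
\end{proof}

\begin{construction}
We let $\mS/p$ be the mapping cone of a degree $p$ self-map of the sphere spectrum,
and we set
\[ Z_k\ =\ \mS/p\sm Y^{\sm k}\ . \]
The unit of the last factor gives a morphism $Z_k\to Z_{k+1}$,
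and we write $\iota$ for any composite of these morphisms.
The inclusion of the bottom cell is the unit $\mS\to Z_k$.
Filtering each factor $Y$ by its unit gives a finite filtration of $Z_k$.
For $0\leq m\leq k$, its $m$-th subquotient is a finite wedge of copies of
\begin{equation}\label{eq:layer}
 \mS/p\sm S^m\sm\Sigma^\infty_+B^m\ ,
\end{equation}
and $B^m$ is a global classifying space of the group $C^m$.
\end{construction}

The forgetful functor from the global to the non-equivariant stable homotopy category
has a right adjoint $b$, the global Borel theory~\cite[Sec.\,4.5]{schwede-global}.
It satisfies $\pi_i^G(bE)\iso E^{-i}(BG)$, naturally for group homomorphisms.
We suppress the forgetful functor and write $\eta:X\to bX$ for the adjunction unit.

We need the Segal conjecture in the following form.
For every finite $p$-group $G$ and every finite group $\Pi$, the map
\[ (\Sigma^\infty_+B_G\Pi)^G\ \to\ F(BG_+,\Sigma^\infty_+B\Pi) \]
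from genuine to homotopy fixed points is an equivalence after $p$-completion.
This is Carlsson's theorem~\cite{carlsson} when $\Pi$ is trivial;
for the general case see~\cite{lmm} and~\cite{msz}.

\begin{prop}\label{prop-segal}
For every finite $p$-group $G$ and every $k\geq 0$, the morphism
$\eta:Z_k\to bZ_k$ is an equivalence of underlying $G$-spectra.
\end{prop}
\begin{proof}
The functor $b$ is exact. So it suffices to prove the claim for the
subquotients~\eqref{eq:layer}. For these it is the Segal conjecture for $\Pi=C^m$,
applied to $G$ and its subgroups and reduced modulo $p$.
\end{proof}

\section{Elementary abelian groups}\label{sec-elementary}

Now we study the equivariant homotopy groups of $Z_k$ for an elementary abelian
$p$-group $V$. We first show that a class with trivial geometric fixed points
dies when $k$ increases. Then we show that the geometric fixed points
have no Steinberg summand in low degrees.

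\begin{construction}
For a finite group $T$ with regular representation $\rho_T$
and an orthogonal spectrum $X$, the geometric fixed points form
another orthogonal spectrum $\Phi^TX$, given by
\[ (\Phi^TX)(W)\ =\ X(W\tensor\rho_T)^T\ . \]
We let $K$ be another finite group. As $W$ runs through the $K$-representations,
the representations $W\tensor\rho_T$ exhaust a complete $(T\times K)$-universe.
So $\Phi^TX$ models the geometric $T$-fixed points of $X_{T\times K}$ as a $K$-spectrum.
Taking $T$-fixed points of representing maps gives a homomorphism
\[ \phi_T\ :\ \pi_i^{T\times K}(X)\ \to\ \pi_i^K(\Phi^TX)\ , \]
and $\phi_{T\times K}=\phi_K\circ\phi_T$.
The functor $\Phi^T$ is lax monoidal, and the inclusion of $W$ as the
$T$-fixed points of $W\tensor\rho_T$ induces a natural morphism $X\to\Phi^TX$.
Together these give a morphism
\begin{equation}\label{eq:lax}
 (\Phi^TX)\sm Y^{\sm s}\ \to\ (\Phi^TX)\sm\Phi^T(Y^{\sm s})\ \to\ \Phi^T(X\sm Y^{\sm s})
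\end{equation}
that is compatible with the maps from $\Phi^TX$ induced by the unit of $Y^{\sm s}$.
\end{construction}

\begin{lemma}\label{lemma-free part}
Let $X$ be an orthogonal spectrum, $T$ a group of order $p$ and $V=T\times K$.
Then every class in the kernel of $\phi_T:\pi_i^V(X)\to\pi_i^K(\Phi^TX)$
maps to zero in $\pi_i^V(X\sm Y)$.
\end{lemma}
\begin{proof}
We let $N$ be a universal $V$-space for the family of subgroups that
do not contain $T$, or equivalently, that meet $T$ trivially.
By the isotropy separation sequence, the kernel of $\phi_T$ is the image of
$\pi_i^V(N_+\sm X_V)\to\pi_i^V(X)$.
Since $T$ is central and acts freely on $N$, the projection $q:N\to N/T$
is a $V$-equivariant principal bundle for the group $T\iso C$.
We claim that its transfer induces an epimorphism
\begin{equation}\label{eq:transfer onto}
 \pi_i^V((N/T)_+\sm X_V)\ \to\ \pi_i^V(N_+\sm X_V)\ .
\end{equation}

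We choose a cofibrant replacement $X'\to X_K$ of orthogonal $K$-spectra,
and we restrict it along the projection $\kappa:V\to K$.
Because $X$ is an orthogonal spectrum, this gives a morphism $\kappa^*X'\to X_V$.
It is an $H$-equivalence for every subgroup $H$ of $V$ on which $\kappa$ is injective.
These are the isotropy groups of $N$, so $N_+\sm\kappa^*X'\to N_+\sm X_V$
is a $V$-equivalence. It thus suffices to prove the claim with
$\kappa^*X'$ in place of $X_V$.
In that case, the composite of inflation and transfer
\[ \pi_i^K((N/T)_+\sm X')\ \xra{\ \kappa^*\ }\ \pi_i^V((N/T)_+\sm\kappa^*X')
\ \to\ \pi_i^V(N_+\sm\kappa^*X') \]
is the Adams isomorphism~\cite[II\,\S 7]{lms}. So~\eqref{eq:transfer onto} is surjective.

Hence every class in the kernel of $\phi_T$ is in the image of the map induced by
\[ t(q)\sm X_V\ :\ (N/T)_+\sm X_V\ \to\ X_V\ . \]
By Proposition~\ref{prop-Y}\,(i) the transfer class $t(q)$ becomes null in $Y_V$.
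So $t(q)\sm X_V$ becomes null in $X_V\sm Y_V$, and this proves the lemma.
\end{proof}

\begin{prop}\label{prop-detection}
Let $X$ be an orthogonal spectrum and $V$ an elementary abelian $p$-group of rank $r$.
Then every class in the kernel of $\phi_V:\pi_i^V(X)\to\pi_i(\Phi^VX)$
maps to zero in $\pi_i^V(X\sm Y^{\sm r})$.
\end{prop}
\begin{proof}
We argue by induction over $r$, for all $X$ simultaneously.
For $r=0$ the map $\phi_V$ is the identity.
For $r\geq 1$ we write $V=T\times K$ with $T$ of order $p$,
and we consider a class $x$ with $\phi_V(x)=0$.
Then $\phi_T(x)$ lies in the kernel of $\phi_K$.
By the inductive hypothesis for the orthogonal spectrum $\Phi^TX$,
it maps to zero in $\pi_i^K((\Phi^TX)\sm Y^{\sm(r-1)})$.
We let $x'$ denote the image of $x$ in $\pi_i^V(X\sm Y^{\sm(r-1)})$.
Applying the morphism~\eqref{eq:lax} shows that $\phi_T(x')=0$.
So $x'$ maps to zero in $\pi_i^V(X\sm Y^{\sm r})$ by Lemma~\ref{lemma-free part}.
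\end{proof}

The group $GL(V)$ acts on $\pi_i^V(X)$ and on $\pi_i(\Phi^VX)$ by restriction
along automorphisms, and the map $\phi_V$ is equivariant.
We let
\[ e\ \in\ \mZ_{(p)}[GL(V)] \]
denote the Steinberg idempotent, see~\cite{mitchell-priddy}.
Its rank on a rational representation is the multiplicity of the Steinberg
representation $\St_V$. Since $\St_V$ is self-dual, the distinction between
left and right actions plays no role in what follows.

\begin{lemma}\label{lemma-steinberg}
If $V$ has rank at least $m+2$, then $e$ annihilates the permutation
module $\mZ_{(p)}[\Hom(V,C^m)]$.
\end{lemma}
\begin{proof}
The image of $e$ is a free $\mZ_{(p)}$-module, so we may calculate its rank over $\mQ$.
By Frobenius reciprocity we must show that $\St_V$ has no non-zero invariants
under the stabilizer of any $\alpha:V\to C^m$.
The kernel of $\alpha$ contains a subgroup $K$ of rank 2.
The stabilizer of $\alpha$ then contains all automorphisms that preserve $K$
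and induce the identity on $V/K$. These form a group $U\rtimes GL(K)$,
where $U$ is the unipotent radical of the parabolic subgroup that preserves $K$.
The Harish-Chandra restriction of a Steinberg representation is again a
Steinberg representation~\cite[Ch.\,9]{digne-michel}, i.e.,
\[ (\St_V)^U\ \iso\ \St_K\tensor\St_{V/K}\ . \]
Since $\St_K$ is irreducible of dimension $p>1$, there are no non-zero $GL(K)$-invariants.
\end{proof}

\begin{prop}\label{prop-no steinberg}
If $V$ has rank at least $i+2$, then $e$ annihilates $\pi_i(\Phi^VZ_k)$ for all $k\geq 0$.
\end{prop}
\begin{proof}
The functor $X\mapsto\pi_*(\Phi^VX)$ takes cofiber sequences
to long exact sequences of $GL(V)$-modules.
All groups in sight are $\mZ_{(p)}$-modules, and multiplication by an idempotent is exact.
So it suffices to prove the claim for the subquotients~\eqref{eq:layer}.
For such a subquotient the group in question is the $(i-m)$-th
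mod-$p$ stable homotopy group of the space $(B^m(\Uc_V))^V$ with a disjoint basepoint.
It vanishes for $m>i$, so we suppose that $m\leq i$.

The path components of the fixed point space are indexed by $\Hom(V,C^m)$.
Because $C^m$ is abelian, the inclusion of each component into the underlying
space $B^m(\Uc_V)\simeq BC^m$ is a weak equivalence.
An automorphism $g$ of $V$ acts through a $V$-equivariant isometry
between $g^*(\Uc_V)$ and $\Uc_V$. Non-equivariantly this isometry is homotopic
to the identity through isometric embeddings. So $g$ permutes the components
in a way that is compatible, up to homotopy, with their inclusions into $BC^m$.
The $GL(V)$-module in question is thus
\[ \mZ_{(p)}[\Hom(V,C^m)]\ \tensor\ \pi_{i-m}(\mS/p\sm\Sigma^\infty_+BC^m)\ , \]
with trivial action on the second factor.
It is annihilated by $e$ by Lemma~\ref{lemma-steinberg}.
\end{proof}

We can now draw a conclusion about the non-equivariant cohomology theories
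represented by the spectra $Z_k$.

\begin{cor}\label{cor-dies}
Let $V$ be an elementary abelian $p$-group of rank $r\geq i+2$.
Then every class in $Z_k^{-i}(BV)$ that is fixed by $e$ maps to zero in $Z_{k+r}^{-i}(BV)$.
\end{cor}
\begin{proof}
Proposition~\ref{prop-segal} identifies $Z_k^{-i}(BV)$ with $\pi_i^V(Z_k)$,
compatibly with the action of $GL(V)$ and with the morphisms $\iota$.
If $x\in\pi_i^V(Z_k)$ is fixed by $e$, then so is $\phi_V(x)$.
Hence $\phi_V(x)=0$ by Proposition~\ref{prop-no steinberg},
and Proposition~\ref{prop-detection} for $X=Z_k$ applies.
\end{proof}

\section{Maps out of the symmetric products}

We let $Sp^n$ be the orthogonal spectrum with values $Sp^n(S^W)=(S^W)^n/\Sigma_n$.
The inclusions $Sp^{n-1}\to Sp^n$ are levelwise equivariant cofibrations,
so their union $Sp^\infty$ is a global homotopy colimit~\cite[Sec.\,3]{schwede-sp}.
For every finite group $G$, the $G$-spectrum $Sp^\infty_G$ is an
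Eilenberg-Mac\,Lane spectrum $H\uZ$ for the constant Mackey functor,
and the inclusion of $Sp^1=\mS$ is its unit;
see~\cite{dos-santos} and~\cite[Sec.\,5.3]{schwede-global}.

We recall what we need about the non-equivariant subquotients.
These are results of Mitchell and Priddy~\cite{mitchell-priddy}, building on
Nakaoka's calculation of the cohomology; see also~\cite{kuhn}.
All spectra are completed at $p$ in the following two statements.
\begin{itemize}
\item The spectrum $Sp^n/Sp^{n-1}$ is contractible unless $n$ is a power of $p$.
For $n=p^j$ we write $L(j)$ for its $j$-fold desuspension.
\item If $V$ is elementary abelian of rank $j+1\geq 2$, then the summand of
$\Sigma^\infty_+BV$ split off by the Steinberg idempotent $e$ is
equivalent to $L(j+1)\vee L(j)$.
\end{itemize}
Thus $L(j)$ occurs in the Steinberg summands for two different ranks.
It matters for us to use the larger one, because that is where
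Corollary~\ref{cor-dies} applies.

\begin{theorem}\label{thm-maps}
There are integers $0=k_1\leq k_2\leq\dots$ with the following property.
For every finite $p$-group $G$ there are morphisms
\[ g_n\ :\ Sp^n_G\ \to\ (Z_{k_n})_G \]
in the $G$-equivariant stable homotopy category such that $g_1$ is the unit
and the restriction of $g_n$ to $Sp^{n-1}_G$ is $\iota\circ g_{n-1}$.
\end{theorem}
\begin{proof}
We start with the trivial group, where we construct such morphisms
$f_n:Sp^n\to Z_{k_n}$ by induction over $n$.
The spectra $Z_k$ are $p$-complete, so we may complete the sources at $p$.
We let $f_1$ be the unit. If $n\geq 2$ is not a power of $p$,
then $f_{n-1}$ extends over $Sp^n$, and we set $k_n=k_{n-1}$.

Now we suppose that $n=p^j$ with $j\geq 1$, and we write $k=k_{n-1}$.
The obstruction to extending $f_{n-1}$ is the composite
\[ o\ :\ \Sigma^{j-1}L(j)\ =\ \Sigma^{-1}(Sp^n/Sp^{n-1})\ \to\ Sp^{n-1}
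\ \xra{\ f_{n-1}\ }\ Z_k\ . \]
We let $V$ be elementary abelian of rank $j+1$.
By the results just recalled there is a split epimorphism
$\pi:\Sigma^\infty_+BV\to L(j)$ that satisfies $\pi\circ e=\pi$.
So the class
\[ o\circ\Sigma^{j-1}\pi\ \in\ Z_k^{-(j-1)}(BV) \]
is fixed by $e$. Corollary~\ref{cor-dies} for $i=j-1$ and $r=j+1$ shows
that it maps to zero in $Z_{k+j+1}^{-(j-1)}(BV)$.
Since $\pi$ has a section, the composite of $o$ with $\iota:Z_k\to Z_{k+j+1}$ is zero.
We set $k_n=k+j+1$, and we let $f_n$ be any extension of $\iota\circ f_{n-1}$ over $Sp^n$.

For a general $p$-group $G$ we consider the morphisms
\[ Sp^n\ \xra{\ \eta\ }\ b(Sp^n)\ \xra{\ b(f_n)\ }\ b(Z_{k_n})\ \xleftarrow{\ \eta\ }\ Z_{k_n} \]
in the global stable homotopy category.
The right one is a $G$-equivalence by Proposition~\ref{prop-segal},
and we define $g_n$ as the resulting morphism of $G$-spectra.
The unit $\mS\to Z_0$, the inclusions $Sp^{n-1}\to Sp^n$ and the maps $\iota$
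are global morphisms, so they commute with $\eta$.
Hence the $g_n$ inherit the required properties from the $f_n$.
\end{proof}

\begin{rk}
Proposition~\ref{prop-segal} depends on $Z_k$ being built from finitely many
global classifying spaces. So the argument needs maps from $Sp^n$ into a finite
stage $Z_{k_n}$; a non-equivariant map from $H\mZ$ to the colimit
of the $Z_k$ would not be enough.
\end{rk}

\section{Ring spectra of characteristic $p$}

Now we can prove our main results. By a {\em weak ring $G$-spectrum} we mean a
$G$-spectrum $R$ together with morphisms $u:\mS\to R$ and $\mu:R\sm R\to R$
in the $G$-equivariant stable homotopy category such that $\mu\circ(R\sm u)$
is the identity. We do not assume associativity or commutativity.

Every Mackey subfunctor of the Burnside functor is an ideal.
So $\mB$ restricts to a commutative Green functor for $G$,
and $H\mB$ is a commutative ring in the $G$-equivariant stable homotopy category.
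By Proposition~\ref{prop-Y}\,(ii), $H\mB$ is the 0-th Postnikov section of $Y_G$.

\begin{theorem}\label{thm-criterion}
Let $G$ be a finite group and $R$ a weak ring $G$-spectrum.
Then the following conditions are equivalent.
\begin{enumerate}[\em (a)]
\item The class $u\circ t_G$ is zero in $R^0_G(B_GC)$.
\item The unit $u:\mS\to R$ factors through the unit of $H\mB$.
\item The $G$-spectrum $R$ is a retract of an $H\mB$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
If $f:H\mB\to R$ extends the unit, then the composite
\[ R\ \to\ R\sm H\mB\ \xra{\ R\sm f\ }\ R\sm R\ \xra{\ \mu\ }\ R \]
is the identity. So (b) implies (c).
Every morphism from $\mS$ to an $H\mB$-module factors through $H\mB$,
and hence so does every morphism to a retract of a module. So (c) implies (b).
The unit of $H\mB$ factors through $Y_G$, so (b) implies (a).

It remains to show that (a) implies (b).
The trivial $C$-bundle over a point has transfer class $p$.
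So (a) implies $p\cdot u=0$, and then $p$ annihilates the identity of $R$.

\smallskip
{\em Case 1: $G$ is a $p$-group.}
We choose extensions $z_0:\mS/p\to R$ and $y:Y_G\to R$ of the unit.
We define $z_k:(Z_k)_G\to R$ inductively by $z_{k+1}=\mu\circ(z_k\sm y)$.
The unit condition gives $z_{k+1}\circ\iota=z_k$.
So with the morphisms $g_n$ of Theorem~\ref{thm-maps}, the composites
\[ z_{k_n}\circ g_n\ :\ Sp^n_G\ \to\ R \]
are compatible extensions of the unit. By the Milnor sequence they are the
restrictions of a morphism from $Sp^\infty_G\simeq H\uZ$ to $R$.
This morphism is annihilated by $p$, so it extends over the cone $H\uF_p$
of multiplication by $p$ on $H\uZ$.
Since $\mB=\uF_p$ on $p$-groups, this proves~(b).

\smallskip
{\em Case 2: $G$ is arbitrary.}
We write $O^p(K)$ for the smallest normal subgroup of $p$-power index in a group $K$,
and we call $L$ {\em $p$-perfect} if $O^p(L)=L$.
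We use the following results of Dress~\cite{dress} on the ring $\mA(K)_{(p)}$.
An element is a unit if and only if all its marks are prime to $p$.
The marks at two subgroups $H$ and $H'$ are congruent modulo $p$
whenever $O^p(H)$ and $O^p(H')$ are conjugate.
For every $p$-perfect subgroup $L$ there is an idempotent whose mark at $H$
is 1 if $O^p(H)$ is conjugate to $L$, and 0 otherwise.

We fix a $p$-perfect subgroup $L$ of $G$, and we choose $Q=Q_L$ such that
$Q/L$ is a Sylow $p$-subgroup of $N_G(L)/L$.
A subgroup $K$ of $Q$ satisfies $O^p(K)=L$ if and only if it contains $L$.
So there is an idempotent $\epsilon_L\in\mA(Q)_{(p)}$ whose mark is 1
at the subgroups containing $L$, and 0 at all others.
We let $\tilde E$ be a based $Q$-CW-complex whose fixed points are
equivalent to $S^0$ for subgroups containing $L$, and contractible otherwise.
Comparing geometric fixed points shows that for every $p$-local $Q$-spectrum $X$,
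the map $X\to\tilde E\sm X$ is equivalent to the projection onto the summand $\epsilon_LX$.

The geometric fixed point spectrum $\Phi^LR$ is a weak ring $Q/L$-spectrum.
It satisfies condition (a). Indeed, the inflation to $Q$ of the universal bundle
for $Q/L$ is a $Q$-equivariant principal $C$-bundle. So the inflation of $t_{Q/L}$
becomes null in $R$, and we can apply $\Phi^L$.
By Case~1 there is a morphism $H\uF_p\to\Phi^LR$ of $Q/L$-spectra that extends the unit.

The functor that inflates from $Q/L$ to $Q$ and then smashes with $\tilde E$
is an equivalence onto the $Q$-spectra concentrated over $L$,
with inverse $\Phi^L$, see~\cite[II\,\S 9]{lms}.
We let $H_L$ denote the image of $H\uF_p$ under this functor.
The groups $\pi_*^K(H_L)$ agree with $\pi_*^{K/L}(H\uF_p)$ if $K$ contains $L$,
and they vanish otherwise. So $H_L$ is an Eilenberg-Mac\,Lane $Q$-spectrum.
We obtain morphisms of $Q$-spectra
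\[ \mS\ \xra{\ u_L\ }\ H_L\ \to\ \tilde E\sm R\ \simeq\ \epsilon_LR\ \to\ R \]
whose composite is $\epsilon_L\cdot u$.
Moreover, the class $u_L\circ t_Q$ lies in the group
\[ (H_L)^0_Q(B_QC)\ \iso\ H^0_{Q/L}((B_QC)^L;\uF_p)\ . \]
Since $L$ has no non-trivial homomorphisms to $C$, the space $(B_QC)^L$ is connected,
and $L$ acts trivially on the covering over it.
So this group is $\mF_p$, and the class is the number of sheets modulo $p$.
Hence $u_L\circ t_Q=0$.

Now we let $L$ run over representatives of the conjugacy classes
of $p$-perfect subgroups, and we set
\[ M\ =\ \bigvee_L\ G_+\sm_{Q_L}H_L\ . \]
This is a $p$-local Eilenberg-Mac\,Lane $G$-spectrum, and it comes with a morphism to $R$.
Under the Wirthm\"uller isomorphism, the $u_L$ define a morphism $m:\mS\to M$
with $m\circ t_G=0$. The composite $\mS\to M\to R$ is $a\cdot u$, where
\[ a\ =\ \sum_L\ \tr_{Q_L}^G(\epsilon_L)\ \in\ \mA(G)_{(p)}\ . \]
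We claim that $a$ is a unit. It suffices to inspect its marks at the groups $K=Q_{L'}$.
The mark of $\tr_{Q_L}^G(\epsilon_L)$ at $K$ is the number of cosets $gQ_L$
with $L\leq K^g\leq Q_L$. This condition forces $O^p(K^g)=L$,
hence $L'=L$ and $K^g=Q_L$. So the mark of $a$ at $Q_L$ is the index of $Q_L$
in its normalizer. That normalizer is contained in $N_G(L)$, because $L=O^p(Q_L)$.
So the index is prime to $p$, and $a$ is a unit.

Thus $u$ factors through the morphism $a^{-1}m:\mS\to M$, which vanishes on $t_G$
and hence extends over $Y_G$. Since $M$ has no homotopy groups in positive degrees,
the extension factors through the Postnikov section $H\mB$ of $Y_G$. This proves (b).
\end{proof}

It remains to verify condition (a) for commutative ring spectra.
Here commutativity is meant in the strict sense of orthogonal $G$-ring spectra,
which provides norm maps. The argument is an equivariant version of the familiar
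calculation of the total power operation on the integer $p$.

\begin{theorem}\label{thm-commutative}
Let $G$ be a finite group and $R$ a commutative orthogonal $G$-ring spectrum
such that $p=0$ in $\pi_0^G(R)$. Then the unit of $R$ factors through $H\mB$,
and every $R$-module is a retract of an $H\mB$-module.
If $G$ is a $p$-group, then $H\mB=H\uF_p$.
\end{theorem}
\begin{proof}
We view $R$ as an orthogonal $(G\times C)$-spectrum with trivial $C$-action,
and we write $u_W:S^W\to R(W)$ for the unit maps.
The hypothesis provides a $G$-representation $W$ with a trivial summand such that
\[ S^W\ \xra{\ p\ }\ S^W\ \xra{\ u_W\ }\ R(W) \]
is $G$-equivariantly null-homotopic, where the first map has degree $p$
in a trivial coordinate. The multiplication $R(W)^{\sm p}\to R(W^p)$
is $(G\times C)$-equivariant by commutativity, where $C$ permutes the factors cyclically.
So the $p$-th power of a null-homotopy shows that
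\[ S^{W^p}\ \xra{\ p\sm\dots\sm p\ }\ S^{W^p}\ \xra{\ u_{W^p}\ }\ R(W^p) \]
is $(G\times C)$-equivariantly null-homotopic.
The first of these maps is a suspension of a $C$-equivariant self-map of the regular
representation sphere, of degree $p^p$ and of degree $p$ on $C$-fixed points.
So it represents the inflation of the class
\[ p\ +\ (p^{p-1}-1)\cdot\tau\ \in\ \mA(C)\ . \]
This class thus maps to zero in $\pi_0^{G\times C}(R)$.
The class $p$ also maps to zero, by inflation from $G$. Hence so does $\tau$.

So there is a $(G\times C)$-representation $U=\lambda\oplus U'$ such that the map
$f=u_U\circ(c\sm S^{U'}):S^U\to R(U)$ is equivariantly null-homotopic.
Every $(G\times C)$-map $S^U\to R(U)$ freely generates a morphism
of orthogonal $G$-spectra
\[ \Sigma^\infty_+\,\bL(U,-)/C\ \to\ R\ , \]
and equivariant homotopies give rise to homotopies of morphisms.
The morphism generated by $f$ is the composite
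\[ \Sigma^\infty_+\,\bL(U,-)/C\ \to\ \Sigma^\infty_+\,\bL(\lambda,-)/C
\ \xra{\ t_G\ }\ \mS\ \xra{\ u\ }\ R\ . \]
The first morphism restricts embeddings to the summand $\lambda$.
It is a $G$-equivalence, because $\bL(U,\Uc_G)$ and $\bL(\lambda,\Uc_G)$
are both universal $G$-equivariant principal $C$-bundles.
So $u\circ t_G=0$, and by Theorem~\ref{thm-criterion} the unit factors through
a morphism $H\mB\to R$. For every $R$-module $X$ the composite
\[ X\ \to\ X\sm H\mB\ \to\ X\sm R\ \to\ X \]
is then the identity. The last claim is Proposition~\ref{prop-Y}\,(iii).
\end{proof}

\section{Examples}

We close with the application to equivariant bordism and with examples
that show the limits of the theorems.

Condition (a) of Theorem~\ref{thm-criterion} is particularly easy to check for
global spectra. Global morphisms from $\Sigma^\infty_+B$ to an orthogonal
spectrum $R$ biject with $\pi_0^C(R)$, see~\cite[Sec.\,4.4]{schwede-global}.
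So if $R$ has a unital multiplication in the global stable homotopy category,
then the single relation
\begin{equation}\label{eq:global relation}
 \tr_e^C(1)\ =\ 0\text{\qquad in\quad}\pi_0^C(R)
\end{equation}
implies the conclusions of Theorem~\ref{thm-criterion} for all finite groups at once.

We take $p=2$ and consider the global Thom spectrum $\mO$
of~\cite[Sec.\,6.1]{schwede-global}. It has a unital multiplication,
it is globally connective, and $\upi_0(\mO)=\mB$.
In particular~\eqref{eq:global relation} holds: a free orbit of $C_2$ bounds an interval.
For finite $G$ the spectrum $\mO_G$ represents the bordism theory $\Nc_*^G$ of closed
smooth $G$-manifolds, by a theorem of Wasserman; see~\cite[Sec.\,6.2]{schwede-global}.
The Postnikov section, followed by the map that takes a $G$-set to its
cardinality modulo~2, is a morphism $\mO_G\to H\mB\to H\uF_2$.

\begin{cor}\label{cor-bordism}
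Let $G$ be a finite group.
\begin{enumerate}[\em (i)]
\item The morphisms $\mO_G\to H\mB$ and $\mO_G\to H\uF_2$ have sections.
So the natural map $\Nc_*^G(A)\to H_*^G(A;\uF_2)$, for $G$-CW-complexes $A$,
has a section that is a morphism of $G$-homology theories.
\item The Hurewicz homomorphism
\[ \Nc_*^G(A)\ \to\ H_*^G(\mO\sm A_+;\mB) \]
is naturally split injective. If $G$ is a $2$-group, then a closed $G$-manifold
bounds equivariantly if and only if its class in $H_*^G(\mO;\uF_2)$ vanishes.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm-criterion} provides a morphism $H\mB\to\mO_G$ that extends the unit.
It is a section of the Postnikov section, because $\mB$ is generated by the class 1.
We let $P$ be a Sylow 2-subgroup of $G$. The map $H\mB\to H\uF_2$ is a $P$-equivalence,
so we can form the composite
\[ H\uF_2\ \xra{\text{transfer}}\ G/P_+\sm H\uF_2\ \simeq\ G/P_+\sm H\mB
\ \to\ H\mB\ \to\ H\uF_2\ . \]
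It is multiplication by the odd number $[G:P]$, and hence the identity. This proves (i).
Part (ii) holds because $\mO_G\to\mO_G\sm H\mB$ has a retraction,
by the first step in the proof of Theorem~\ref{thm-criterion}.
\end{proof}

The surjectivity of the map from equivariant bordism to mod-2 homology goes back to
Stong~\cite{stong-smith}; the new feature in part (i) is the splitting of spectra.
The unit of tom Dieck's homotopical bordism spectrum $\MO_G$ factors through $\mO_G$.
So $\MO_G$ is also a retract of an $H\mB$-module for every finite group $G$.

\begin{eg}[No ring map]\label{eg-no ring map}
For $G=C_2\times C_2$, no morphism $f:H\uF_2\to\mO_G$ is both unital and multiplicative.
Indeed, a unital morphism $f$ is a section of the Postnikov section,
so it is injective on the homotopy groups of geometric $G$-fixed points.
By~\cite{conner-floyd}, the ring $\pi_*(\Phi^G\mO)$ is polynomial
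over the non-equivariant bordism ring, with one generator in every positive degree
for each of the three non-trivial characters.
So it has dimension 3 in degree 1, and the six quadratic monomials in a basis
are linearly independent. By Holler and Kriz~\cite{holler-kriz},
the ring $\pi_*(\Phi^GH\uF_2)$ has Poincar\'e series
\[ (1+x)/(1-x)^2\ =\ 1+3x+5x^2+\dots\ . \]
So $f$ is bijective in degree 1. If $f$ were multiplicative, then its
5-dimensional image in degree 2 would contain six linearly independent elements.
\end{eg}

\begin{eg}[Norms are necessary]
We let $R$ be the $C$-spectrum obtained from the non-equivariant spectrum $H\mF_p$
by inflation. It is an $E_\infty$-algebra in $C$-spectra, without norm maps,
and $p=0$ in $\pi_0^C(R)=\mA(C)/p$. The class $\tau$ is non-zero in this group.
So the unit does not factor through $H\uF_p$,
and $R$ is not a retract of an $H\uF_p$-module.
\end{eg}

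\begin{eg}[The universal bundle is necessary]
Condition (a) of Theorem~\ref{thm-criterion} cannot be replaced by a condition
on the Mackey functor $\upi_0(R)$, even for the trivial group.
A Morava $K$-theory $K(n)$ with $n\geq 2$ has $\pi_0=\mF_p$,
but it is not a retract of an $H\mF_p$-module.
The theorem locates the reason in the non-vanishing of the transfer class in $K(n)^0(BC)$.
\end{eg}

\end{document}
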